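\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\DeclareMathOperator{\osc}{osc}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fT}{\mathfrak T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sq}[1]{\Big\|\Big(#1\Big)^{1/2}\Big\|}
\title[The weighted norm of the Bergman projection]{The weighted norm of the Bergman projection on some pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
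\begin{abstract}
We estimate from both sides the norm of the Bergman projection on $L^p(\Omega,\sigma)$, $1<p<\infty$, when $\Omega$ is strictly pseudoconvex, of finite type in $\mathbb C^2$, or convex or decoupled of finite type. The Bekoll\'e-Bonami bound of Huo, Wagner, and Wick is replaced by a smaller sum, made of a global term, an explicit characteristic, and two testing constants. This sum is comparable to the norm for every weight precisely when the size estimate for the Bergman kernel can be reversed, as it can on the ball. On all of the domains the norm dominates the square root of the sum, and this is optimal when the kernel has a zero. As an application, on strictly pseudoconvex domains the norm of the positive Bergman operator is at most a constant times the square of the norm of the projection.

\medskip
\noindent{\bf AMS Classification Numbers}: 32A25, 32A36, 32A50, 42B20
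\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb C^n$ be a smooth bounded pseudoconvex domain with Bergman kernel $K$. The Bergman projection and the positive Bergman operator are
\[Pf(z)=\int_\Omega K(z,w)f(w)\,dV(w),\qquad P^+f(z)=\int_\Omega|K(z,w)|f(w)\,dV(w).\]
We assume throughout that $\Omega$ is \emph{simple}, which means that it is
\begin{enumerate}
\item strictly pseudoconvex,
\item of finite type in $\mathbb C^2$,
\item convex of finite type, or
\item decoupled of finite type.
\end{enumerate}
Fix $1<p<\infty$ and a weight $\sigma$ such that $\sigma$ and $\nu=\sigma^{1-p'}$ are integrable. The same letters denote the measures $\sigma dV$ and $\nu dV$. We write $|E|$ for Lebesgue measure and $\av f_E$ for the Lebesgue average. Our object of study is
\[\cN=\|P\|_{L^p(\Omega,\sigma)}.\]

Bekoll\'e and Bonami \cite{BB,Be} found the weights on the ball for which $\cN$ is finite. Quantitative bounds were given by Pott and Reguera \cite{PR} on the half plane and by Rahm, Tchoundja, and Wick \cite{RTW} on the ball. On a simple domain, Huo, Wagner, and Wick \cite{HWW} constructed finitely many systems $\mathcal T_l$ of small dyadic tents. In this paper a \emph{tent} is a member of one of these systems. Put
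\[\cG=\av\sigma_\Omega^{1/p}\av\nu_\Omega^{1/p'},\qquad \cB=\sup_{S\text{ a tent}}\av\sigma_S\av\nu_S^{p-1}.\]

\begin{thm}[Huo-Wagner-Wick]\label{t:old}
One has
\[\cN\le\|P^+\|_{L^p(\Omega,\sigma)}\le C[\sigma]_p,\qquad[\sigma]_p=\cG+pp'\cB^{\max\{1,1/(p-1)\}}.\]
\end{thm}

This bound is attained by some weights, but for others it is as large as $\cN^2$. No argument that passes through $P^+$ can avoid the loss; see Section 8. We look instead for a bound that has the right order for each weight.

Such bounds are known in some other settings. On the disc and for $p=2$, Cao, Li, and Zhou \cite{CLZ} characterized the two-weight norm of $P$ by testing on Carleson boxes. For radial weights on the disc, R\"atty\"a and Wang \cite{RW} found the optimal power of a moment condition. For the Euclidean Riesz transforms, Li, Shen, Volberg, and Wick \cite{LSVW} proved a two-weight $T1$ theorem in $L^2$. Li, Sawyer, Shen, and Wick \cite{LSSW} extended it to $L^p$, with the quadratic testing conditions proposed by Hyt\"onen and Vuorinen \cite{HV}. These results do not cover the Bergman projection in several variables, and we do not use them.

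We need three more constants. For $p>2$ let $q=p/(p-2)$ and define
\begin{equation}\label{e:A}
\cA=\max_l\sup_{S_0\in\mathcal T_l}\Bigg(\frac1{\sigma(S_0)}\int_{S_0}\ \sup_{\substack{S\in\mathcal T_l\\ z\in S\subseteq S_0}}\big(\av\sigma_S\av\nu_S\big)^q\,d\nu(z)\Bigg)^{1/(2q)}.
\end{equation}
For $p=2$ let $\cA=\cB^{1/2}$. For $p<2$ use \eqref{e:A} with $(p,\sigma,\nu)$ replaced by the dual triple $(p',\nu,\sigma)$. Let $\fT$ be the best constant in
\begin{equation}\label{e:T}
\sq{\sum_S|c_S1_SP(\nu1_S)|^2}_{L^p(\sigma)}\le\fT\sq{\sum_S|c_S|^21_S}_{L^p(\nu)},
\end{equation}
where $S$ runs over the tents and the $c_S$ are numbers. Let $\fT^*$ be the same constant for the dual triple. When $p=2$, \eqref{e:T} is the usual condition $\int_S|P(\nu1_S)|^2d\sigma\le\fT^2\nu(S)$.

The constants implicit in $\lesssim$ and $\approx$ may depend on $\Omega$ and $p$, but never on the weight. Our main result is:

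\begin{thm}\label{t:main}
Let $\Omega$ be a simple domain and $1<p<\infty$. Then
\begin{equation}\label{e:main}
\max\{\fT,\fT^*\}\le\cN\lesssim\cG+\cA+\fT+\fT^*.
\end{equation}
Moreover,
\begin{equation}\label{e:AB}
\cB^{1/p}\le\cA\lesssim\cB^{\frac12\max\{1,1/(p-1)\}}.
\end{equation}
\end{thm}

Thus the right side of \eqref{e:main} is always $\lesssim[\sigma]_p$, and $\cA$ is controlled by the square root of the principal term of $[\sigma]_p$. The second theorem says when \eqref{e:main} can be reversed. Let $V(z,w)$ be the least volume of a tent containing $z$ and $w$, and let $V(z,w)=|\Omega|$ if there is none. The estimate $|K|\lesssim1/V$ holds on every simple domain.

\begin{thm}\label{t:low}
Let $\Omega$ be a simple domain and $1<p<\infty$.
\begin{enumerate}
\item One has $\cG+\cA\lesssim\cN^2$. If $K$ has a zero in $\Omega\times\Omega$, the exponent $2$ cannot be lowered.
\item If $\Omega$ is strictly pseudoconvex and the tents are chosen small enough, then $\cA\lesssim\cN$. Hence $\cG+\cN\approx\cG+\cA+\fT+\fT^*$.
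\item The following are equivalent:
\begin{enumerate}
\item $\cN\approx\cG+\cA+\fT+\fT^*$ for all weights;
\item $\cG+\cB^{1/p}\lesssim\cN$ for all weights;
\item $|K|\approx1/V$ on $\Omega\times\Omega$.
\end{enumerate}
\end{enumerate}
\end{thm}

Condition (c) holds on the ball, and on any strictly pseudoconvex domain whose kernel has no zero on $\overline\Omega\times\overline\Omega$ off the boundary diagonal. On these domains the order of $\cN$ is therefore determined for every weight and every $p$. Part (1) and \eqref{e:AB} show that the Bekoll\'e-Bonami condition is necessary on all simple domains, with the exponent $1/(2p)$. That exponent is optimal in general, since the kernel of a strictly pseudoconvex Reinhardt domain can vanish \cite{Bo2}. This addresses the first two questions in \cite[Section 9]{HWW}.

The upper bound rests on the fact that, away from its singularity, $K$ is close to a polynomial of bounded degree. We reduce the estimate to a model operator in Hilbert space, and treat the model by induction on the dimension of the space of polynomials. The reduction uses the good cubes of Nazarov, Treil, and Volberg \cite{NTV}, and changes of density in the manner of Maurey and Rubio de Francia \cite{GR}. The induction uses an abstract form of the weighted Alpert decomposition of \cite{RSW}.

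Section 2 collects the geometry and the kernel estimates. Section 3 treats $\cA$, and Section 4 treats the model operator. Theorems \ref{t:main} and \ref{t:low} are proved in Sections 5 and 6. Section 7 contains the application to $P^+$, Section 8 an example, and Section 9 some remaining questions.

\section{Balls, tents, and the Bergman kernel function}
\subsection{Known estimates}
Let $\rho$ be a defining function, chosen with convex sublevel sets in the convex case. For $z\in\overline\Omega$ near $\mathbf b\Omega$ and $0<h\le h_0$, let $D(z,h)=\Phi_{z,h}(\mathbb D^n)$ be McNeal's polydisc of center $z=\Phi_{z,h}(0)$ and height $h$. The chart $\Phi_{z,h}$ can be taken affine in cases (1) and (3), and affine up to a polynomial shear in the other two. So $\Phi_{z,h}^{\pm1}$ are polynomial maps of bounded degree and constant Jacobian. For $h>h_0$ we use $\Phi_{z,h_0}$.

We take the following facts from \cite{Ca,Mc1,Mc2,Mc3,Mc4,Mc5,NPT}; a summary is in \cite[Section 2]{HWW0}.
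\begin{itemize}
\item[(F1)] The polydiscs are equivalent to the balls of a quasi-metric $M$ for which Lebesgue measure is doubling. Also $M(z,w)\lesssim|z-w|$ and $M(z,\mathbf b\Omega)\approx|\rho(z)|$.
\item[(F2)] For $0<t\le1$, the set $\Phi_{z,h}^{-1}D(z,th)$ lies between the Euclidean balls about $0$ of radii $ct$ and $Ct^{1/m_0}$, where $m_0$ is the type. The functions $(\rho\circ\Phi_{z,h}-\rho(z))/h$ are bounded in $C^2(\mathbb D^n)$ and have gradient of size $\approx1$ at $0$.
\item[(F3)] If $h\approx|\rho(z)|+|\rho(w)|+M(z,w)$, each derivative of $K(\Phi_{z,h}(\cdot),w)$ at $0$ is $O(|D(z,h)|^{-1})$. Also $K(z,z)\approx|D(z,|\rho(z)|)|^{-1}$.
\end{itemize}
In addition, $K$ is smooth on $\overline\Omega\times\overline\Omega$ off the boundary diagonal \cite{Ke,Bo1}.

Fix a thin collar $X=\{-\epsilon_1<\rho<0\}$ containing the tents. For some $0<\beta\le1$ the function $M^\beta$ is comparable to a metric $d$ \cite{MS}. Let $B(z,r)$ be the $d$-ball in $X$, and put
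\[\delta(z)=d(z,\mathbf b\Omega),\qquad d^*(z,w)=d(z,w)+\delta(z)+\delta(w).\]
The tents have the following properties \cite[Section 3]{HWW}. Two tents of one system are nested or disjoint. Each tent lies between balls $B(\zeta,r)$ and $B(\zeta,Cr)$ with $\zeta\in\mathbf b\Omega$, and we call $r$ its radius. Tents of comparable radius have bounded overlap. Each small ball centered on $\mathbf b\Omega$ lies in a tent of comparable radius. In particular, $V(z,w)\approx|B(z,d^*(z,w))|$ on $X\times X$.

\subsection{Polynomial approximation}
All polynomials below are holomorphic.

\begin{lem}\label{l:poly}
There are $a,a'>0$ such that the following hold for $z,w\in X$.
\begin{enumerate}
\item If $r\le R\lesssim1$, then $(r/R)^{a'}\lesssim|B(z,r)|/|B(z,R)|\lesssim(r/R)^a$. For each $k$ there is $a_k$ such that polynomials $\pi$ of degree at most $k$ satisfy
\[(r/R)^{a_k}\osc_{B(z,R)}\pi\lesssim_k\osc_{B(z,r)}\pi\lesssim_k(r/R)^a\osc_{B(z,R)}\pi.\]
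\item For each $N\ge1$ there is $k(N)$, with $k(1)=0$, such that for $r\le d^*(z,w)/4$,
\[\inf_{\deg\pi\le k(N)}\ \sup_{B(z,r)}|K(\cdot,w)-\pi|\lesssim_N\Big(\frac r{d^*(z,w)}\Big)^{Na}\frac1{V(z,w)}.\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Phi=\Phi_{z,h}$ with $h=R^{1/\beta}$, and let $a=1/(m_0\beta)$. By (F2), the set $\Phi^{-1}B(z,r)$ lies in a Euclidean ball of radius $C(r/R)^a$ about $0$, and it contains a Euclidean ball of radius $c(r/R)^{1/\beta}$. Since $\pi\circ\Phi$ has bounded degree, (1) follows from the equivalence of norms in finite dimension.

For (2) take $R=d^*(z,w)$. We may assume that $r/R$ is small, since otherwise $\pi=0$ works. For $z'\in B(z,R/4)$, the map $\Phi_{z',h}^{-1}\circ\Phi$ has bounded degree and is bounded on $\mathbb D^n$ by (F1). Its derivatives are therefore bounded. So (F3) shows that each derivative of $K(\Phi(\cdot),w)$ is $O(1/V(z,w))$ on $\Phi^{-1}B(z,R/4)$. By (F2), $\Phi^{-1}X$ is uniformly a Lipschitz domain near $0$. Hence each point of $\Phi^{-1}B(z,r)$ is joined to $0$ in $\Phi^{-1}B(z,R/4)$ by a path of length $\lesssim(r/R)^a$. Apply Taylor's formula of order $N-1$ along this path, and compose the Taylor polynomial with $\Phi^{-1}$.
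\end{proof}

Write $Tf=P(f\nu)$, so that $\cN$ is the norm of $T:L^p(\nu)\to L^p(\sigma)$. For functions on $X$ define
\[A_rf(z)=\frac1{|B(z,r+\delta(z))|}\int_{B(z,r)}|f|\,d\nu,\qquad U_rf=\sum_{i\ge0}2^{-ia}A_{2^ir}f.\]

\begin{co}\label{c:far}
Let $4r\le R\lesssim\ell$, and let $f$ be supported in $\{w\in X:d^*(z,w)\ge R\}$. Then
\[\inf_{\deg\pi\le k(N)}\ \sup_{B(z,r)}|Tf-\pi|\lesssim_N(r/R)^{Na}(\ell/R)^{a'}\inf_{B(z,r)}U_\ell f.\]
\end{co}
\begin{proof}
Integrate Lemma \ref{l:poly}(2). Where $d(z,w)<\ell$, use $V(z,w)\gtrsim(R/\ell)^{a'}|B(z,\ell+\delta(z))|$. The region $d(z,w)\approx2^i\ell$ contributes $\lesssim2^{-ia}(r/R)^{Na}A_{C2^i\ell}f(z')$ for any $z'\in B(z,r)$.
\end{proof}

We will often use the Marcinkiewicz-Zygmund theorem: a linear operator between $L^p$ spaces extends to $\ell^2$-valued functions with the same norm. The constants $\cN$, $\cG$, and $\cA$ are unchanged on passing to the dual triple. The first inequality in \eqref{e:main} follows at once.

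\section{The characteristic $\cA$}
Let $\cA_*$ be the best constant in
\begin{equation}\label{e:R}
\sq{\sum_S\av{|f_S|\nu}_S^21_S}_{L^p(\sigma)}\le\cA_*\sq{\sum_S|f_S|^2}_{L^p(\nu)}.
\end{equation}
By Minkowski's inequality, repeating tents does not change $\cA_*$. This is the tent version of Vuorinen's quadratic $A_p$ constant; see \cite{Vu}, where it is also compared with the $A_p$ constant.

\begin{lem}\label{l:A}
One has $\cA_*\approx\cA$, and \eqref{e:AB} holds. For $p>2$, the operator $\mathcal Mu=\sup_S\av\nu_S\av{|u|\sigma}_S1_S$ satisfies
\begin{equation}\label{e:M}
\|\mathcal Mu\|_{L^q(\nu)}\lesssim\cA^2\|u\|_{L^q(\sigma)}.
\end{equation}
\end{lem}
\begin{proof}
Inequality \eqref{e:R} is self-dual, and the case $p=2$ is immediate. So let $p>2$. It suffices to consider finitely many tents of one system. Write $\alpha_S=\av\sigma_S\av\nu_S$.

We follow Sawyer \cite{Sa} for \eqref{e:M}. There are disjoint sets $E_S\subseteq S$ with
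\[\int(\mathcal Mu)^qd\nu=\sum_S\alpha_S^q\,\nu(E_S)\Big(\frac1{\sigma(S)}\int_S|u|\,d\sigma\Big)^q.\]
Since $\sum_{S\subseteq S_0}\alpha_S^q\nu(E_S)\le\cA^{2q}\sigma(S_0)$, the Carleson embedding theorem gives \eqref{e:M}. For $u\ge0$, Cauchy-Schwarz gives $\av{|f|\nu}_S^2\int_Su\,d\sigma\le\int|f|^2\mathcal Mu\,d\nu$. As $q'=p/2$, we obtain $\cA_*\lesssim\cA$.

Conversely, take disjoint sets $E_S\subseteq S\subseteq S_0$ and put $\Sigma=\sum\alpha_S^q\nu(E_S)$. Let $f_S^2=\alpha_S^{q-1}\nu(E_S)\nu(S)^{-1}1_S$. The dual form of Doob's inequality gives
\[\Big\|\sum f_S^2\Big\|_{L^{q'}(\nu)}\lesssim\Big\|\sum\alpha_S^{q-1}1_{E_S}\Big\|_{L^{q'}(\nu)}=\Sigma^{1/q'}.\]
Hence $\Sigma=\int\sum\av{f_S\nu}_S^21_S\,d\sigma\lesssim\sigma(S_0)^{1/q}\cA_*^2\Sigma^{1/q'}$. This proves $\cA\lesssim\cA_*$.

Taking $S=S_0$ in \eqref{e:A} gives $\cB^{1/p}\le\cA$. Next, $\alpha_S^q\le\cB^{q-p'}\av\sigma_S^{p'}$. The dyadic maximal operator of the system has norm $\lesssim\cB$ on $L^{p'}(\nu)$. This is Buckley's bound, whose proof in \cite{Le} applies to any nested family. Applying it to $\sigma1_{S_0}$ gives $\cA^{2q}\lesssim\cB^q$.
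\end{proof}

\begin{co}\label{c:U}
For any radii $r_i$,
\[\sq{\sum_i(U_{r_i}f_i)^2}_{L^p(\sigma)}\lesssim(\cG+\cA)\sq{\sum_i|f_i|^2}_{L^p(\nu)}.\]
\end{co}
\begin{proof}
It is enough to treat the operators $A_{r}$. Let $\{z_j\}$ be a maximal $r$-separated subset of $X$. The balls $B_j=B(z_j,2r)$ have bounded overlap. Each lies in a set $S_j$, either a tent or $\Omega$, of volume $\approx|B(z_j,r+\delta(z_j))|$. Thus $(A_rf)^2\lesssim\sum_j\av{|f|1_{B_j}\nu}_{S_j}^21_{S_j}$. Use \eqref{e:R} for the tents, and Minkowski's and H\"older's inequalities for $\Omega$.
\end{proof}

\section{A dyadic model operator}
\subsection{The setting}
Consider finitely many nested finite partitions of $X$, the first being $\{X\}$. Their members are called cubes, and cubes of different generations are regarded as distinct. Each cube has positive $\nu$-measure and at most $n_0$ children. We write $\hat Q$ for the parent of $Q$, and $[I:J]$ for the difference of generations when $J\subseteq I$.

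A \emph{martingale} is the family $x=(x_Q)$ of $\nu$-averages of a function. Its differences are $\xi_X=x_X$ and $\xi_Q=x_Q-x_{\hat Q}$. For a set $\cC$ of cubes, $x^\cC$ is the martingale that keeps only the differences with $\hat Q\in\cC$.

Let $m$ and $\omega$ be finite measures with $m(Q)>0$, and let $s_Q\ge0$. Put $\|x\|^2=\sum|\xi_Q|^2m(Q)$. We assume that
\begin{gather}
\int\sup_Q|x_Q|^21_Q\,dm\lesssim\|x\|^2\quad\text{for all martingales }x,\label{e:H1}\\
s_J^2\,\omega(J)\lesssim C_0^{[I:J]}\Big(\frac{m(J)}{m(I)}\Big)^{\epsilon}m(J)\quad\text{for }J\subseteq I,\label{e:H2}
\end{gather}
with some $C_0,\epsilon>0$. In particular $s_I^2\omega(I)\lesssim m(I)$. Fix positive $\kappa$ and $\theta$ with
\begin{equation}\label{e:kappa}
\kappa n_0\le1/2,\qquad C_0\kappa^\epsilon\le1,\qquad\theta\le\sqrt\kappa/2.
\end{equation}

Let $\cH_J$ be Hilbert spaces, and put $\cH(Q)=\bigoplus_{J\subseteq Q}\cH_J$. We are given vectors $b_I=(b_{I,J})_J\in\cH(I)$ that satisfy the testing condition
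\begin{equation}\label{e:H3}
\|B_Q\|^2\lesssim m(Q),\qquad B_Q:=\sum_{I\subseteq Q}b_I.
\end{equation}
The model operator is
\[\Pi x=\sum_Ix_Ib_I=\sum_Q\xi_QB_Q.\]
All bounds in this section depend only on the constants in the hypotheses, and not on the number of generations.

Call a sequence $c_I\ge0$ \emph{Carleson} if $\sum_{I\subseteq Q}c_I\lesssim m(Q)$ for all $Q$. For such a sequence, \eqref{e:H1} and integration over level sets give
\begin{equation}\label{e:car}
\sum c_I|x_I|^2\lesssim\|x\|^2.
\end{equation}
Also, suppose $h_I\in\cH(I)$ and $\sum_{[I:J]=k}\|h_{I,J}\|^2\lesssim\lambda^kc_I$ for some $\lambda<1$ and some $c_I\ge0$. Then
\begin{equation}\label{e:ao}
\Big\|\sum y_Ih_I\Big\|^2\lesssim\sum|y_I|^2c_I
\end{equation}
for all numbers $y_I$, because the parts with a fixed $k$ are orthogonal.

\begin{lem}\label{l:pack}
Let $0\le Y\le Z$ be functions on a set $\cC$ of cubes. Suppose that, within $\cC$, one has $\sum Y(J)\le Y(Q)$ for disjoint cubes $J\subseteq Q$, and $\sum_{[Q:J]=k}Z(J)\lesssim\lambda^kZ(Q)$ with $\lambda<1$. Then for $\eta>0$ and $Q\in\cC$,
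\[\sum_{J\in\cC,\ J\subseteq Q}\big(Y(J)/Z(J)\big)^\eta\, Y(J)\lesssim_\eta Y(Q).\]
Here $0/0=0$.
\end{lem}
\begin{proof}
Consider the cubes $J\subseteq Q$ with $2^{-i-1}<Y(J)/Z(J)\le2^{-i}$. If $J_0$ is a maximal one, then
\[\sum_{J\subseteq J_0}Y(J)\lesssim\sum_k\min\{1,2^i\lambda^k\}Y(J_0)\lesssim(i+1)Y(J_0).\]
Sum over $J_0$, multiply by $2^{-i\eta}$, and sum over $i\ge0$.
\end{proof}

\subsection{Rapidly decaying coefficients}
\begin{lem}\label{l:fast}
If $\|b_{I,J}\|\lesssim\theta^{[I:J]}s_I\omega(J)^{1/2}$ for $J\subsetneq I$, then $\|\Pi x\|\lesssim\|x\|$.
\end{lem}
\begin{proof}
Call $R$ \emph{heavy} if $m(R)\ge\kappa^{[I:R]}m(I)$ for all $I\supseteq R$. The root is heavy. Let $\cL(R)$ be the set of cubes for which $R$ is the smallest heavy cube containing them. Let $E_R$ be the projection onto $\bigoplus_{J\in\cL(R)}\cH_J$. For heavy $R$ and $I\supsetneq R$,
\begin{equation}\label{e:heavy}
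\|E_Rb_I\|^2\lesssim\theta^{2[I:R]}m(I)\le4^{-[I:R]}m(R).
\end{equation}
We have
\[E_R\Pi x=x_RE_RB_X+\sum_{I\supsetneq R}(x_I-x_R)E_Rb_I+E_R\sum_{I\in\cL(R)}(x_I-x_R)b_I.\]
We bound the sum over heavy $R$ of the squared norm of each term.

If $R\subseteq Q$, then $\|E_R(B_X-B_Q)\|^2\lesssim4^{-[Q:R]}m(R)$ by \eqref{e:heavy}. Together with \eqref{e:H3}, this shows that $\|E_RB_X\|^2$ is Carleson. So \eqref{e:car} bounds the first term.

By \eqref{e:heavy} and Cauchy-Schwarz, the part of the second term with $[I:R]=k$ contributes at most a constant times
\[4^{-k}k\sum_R\ \sum_{Q\supseteq R,\ [Q:R]<k}|\xi_Q|^2m(R)\le4^{-k}k^2\|x\|^2.\]
Minkowski's inequality in $k$ then bounds the second term.

For the third term, fix $R$. We claim that $m(J)\le Z(J):=\kappa^{[R:J]}m(R)$ on $\cL(R)$. If $J\ne R$, then $m(J)<\kappa^{[I:J]}m(I)$ for some $I\supsetneq J$. The claim follows from the heaviness of $R$ if $I\supseteq R$, and by induction if $I\in\cL(R)$.

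Now \eqref{e:H2} and \eqref{e:kappa} give $s_J^2\omega(J)\lesssim(m(J)/Z(J))^\epsilon m(J)$. By Lemma \ref{l:pack}, the sequence $s_J^2\omega(J)$ restricted to $\cL(R)$ is Carleson. The vectors $b_I^\circ=b_I-b_{I,I}$ satisfy \eqref{e:ao} with $c_I=s_I^2\omega(I)$. For $Q\in\cL(R)$,
\[\sum_{I\in\cL(R),\,I\subseteq Q}b_{I,I}=E_RB_Q-E_R\sum_{I\in\cL(R),\,I\subseteq Q}b_I^\circ.\]
So $\|b_{I,I}\|^2$ restricted to $\cL(R)$ is Carleson as well. On $\cL(R)$ one has $x_I-x_R=x_I^{\cL(R)}$. By \eqref{e:ao} and \eqref{e:car}, the third term has norm $\lesssim\|x^{\cL(R)}\|$. Finally, $\sum_R\|x^{\cL(R)}\|^2\le\|x\|^2$.
\end{proof}

\subsection{Coefficients close to a space of finite dimension}
Let $\cP$ be a vector space of dimension $D$, with Hilbert norms $|\cdot|_Q$ and linear maps $L_J:\cP\to\cH_J$. Assume that, for some $0<c_0\le\lambda<1$,
\begin{equation}\label{e:P1}
c_0^{[I:J]}|\pi|_I\lesssim|\pi|_J\lesssim\lambda^{[I:J]}|\pi|_I,\qquad\|L_J\pi\|\lesssim|\pi|_J\,\omega(J)^{1/2}.
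\end{equation}

\begin{pr}\label{p:model}
Suppose there are $\pi_{I,Q}\in\cP$ for $Q\subseteq I$, with $\pi_{I,I}=0$, such that
\begin{align}
\|b_{I,J}-L_J\pi_{I,J}\|&\lesssim\theta^{[I:J]}s_I\,\omega(J)^{1/2},\label{e:P2}\\
|\pi_{I,J}-\pi_{I,Q}|_J&\lesssim\theta^{[I:Q]}\lambda^{[Q:J]}s_I\label{e:P3}
\end{align}
whenever $J\subseteq Q\subseteq I$, $J\ne I$, and $\cH_J\ne0$. Then $\|\Pi x\|\lesssim_D\|x\|$.
\end{pr}
\begin{proof}
The case $D=0$ is Lemma \ref{l:fast}. Assume the result in dimension $D-1$. Put $\|\pi\|_Q^2=\sum_{J\subseteq Q}\|L_J\pi\|^2$. By \eqref{e:P1}, $\|\pi\|_Q^2\le C_1\omega(Q)|\pi|_Q^2$. Choose $0<\eta<1$ with $c_0^{2\eta}\ge\lambda$. For $e\in\cP\setminus\{0\}$ and a cube $F$, define
\[\mu_e(I)=\frac{\|e\|_I^2}{C_1\omega(I)|e|_I^2}\le1,\qquad\cC(F,e)=\Big\{Q\subseteq F:\sum_{Q\subseteq I\subseteq F}\mu_e(I)^\eta\le\Lambda\Big\}.\]
The constant $\Lambda\ge1$ is fixed in Step 2.

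\emph{Step 1: if $\cC=\cC(F,e)$ and $x=x^\cC$, then $\|\Pi x\|\lesssim\|x\|$.}
Let $p_J$ be the $|\cdot|_J$-orthogonal projection onto $\mathbb Ce$, and put $h_{I,J}=L_Jp_J\pi_{I,J}$. Taking $Q=I$ in \eqref{e:P3} gives $\|h_{I,J}\|\lesssim\lambda^{[I:J]}s_I\|L_Je\|/|e|_J$. So by \eqref{e:P1},
\[\sum_{[I:J]=k}\|h_{I,J}\|^2\lesssim\lambda^{2k}s_I^2\omega(I)\min\{1,c_0^{-2k}\mu_e(I)\}\lesssim\lambda^k\mu_e(I)^\eta m(I).\]
Since $\sum_{I\in\cC}\mu_e(I)^\eta1_I\le\Lambda$, the sequence $\mu_e(I)^\eta m(I)$ restricted to $\cC$ is Carleson. Hence \eqref{e:ao} and \eqref{e:car} give
\begin{equation}\label{e:h}
\Big\|\sum_{I\in\cC}x_Ih_I\Big\|\lesssim\|x\|,\qquad\Big\|\sum_{I\in\cC,\,I\subseteq Q}h_I\Big\|^2\lesssim m(Q).
\end{equation}

Let $\bar b_I=b_I-h_I$ for $I\in\cC$, and $\bar b_I=0$ otherwise. Let $G$ run over the maximal subcubes of $F$ that are not in $\cC$. For $Q\in\cC$ one has $\sum_{I\in\cC,\,I\subseteq Q}b_I=B_Q-\sum_{G\subseteq Q}B_G$, and the $B_G$ are orthogonal. With \eqref{e:h}, this shows that $(\bar b_I)$ satisfies \eqref{e:H3}.

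Give $\cP/\mathbb Ce$ the quotient norms and the maps $\bar L_J[\pi]=L_J(\pi-p_J\pi)$. These satisfy \eqref{e:P1}. For $I\in\cC$,
\[\bar b_{I,J}-\bar L_J[\pi_{I,J}]=b_{I,J}-L_J\pi_{I,J}.\]
So \eqref{e:P2} and \eqref{e:P3} hold for $(\bar b_I)$, with the classes $[\pi_{I,Q}]$ when $I\in\cC$ and with $0$ otherwise. By induction, $\|\sum x_I\bar b_I\|\lesssim\|x\|$. Since $x$ is constant below each $G$ and vanishes outside $F$,
\[\Pi x=\sum x_I\bar b_I+\sum_{I\in\cC}x_Ih_I+\sum_Gx_GB_G.\]
The last sum has squared norm $\lesssim\sum|x_G|^2m(G)\lesssim\|x\|^2$. This completes Step 1.

\emph{Step 2: stopping cubes.}
Given $F$, choose a basis $e_1,\dots,e_D$ of $\cP$ that is orthogonal for the seminorm $\|\cdot\|_F$. Put $\cC_F=\bigcup_i\cC(F,e_i)$. The stopping children $F'$ of $F$ are the maximal subcubes of $F$ not in $\cC_F$. By Lemma \ref{l:pack},
\[\Lambda\sum_{F'}\|e_i\|_{F'}^2\le\sum_{I\subseteq F}\mu_{e_i}(I)^\eta\|e_i\|_I^2\lesssim\|e_i\|_F^2.\]
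So for a large fixed $\Lambda$,
\begin{equation}\label{e:decay}
\sum_{F'}\|\pi\|_{F'}^2\le\tfrac14\|\pi\|_F^2\qquad\text{for all }\pi\in\cP.
\end{equation}
Start from $F=X$ and iterate. The resulting sets $\cC_F$ partition the cubes. Each $\cC_F$ is a disjoint union of subsets of the $D$ sets $\cC(F,e_i)$. Thus Step 1 gives $\|\Pi x^{\cC_F}\|\lesssim\|x^{\cC_F}\|$.

\emph{Step 3: summation.}
Let $\cV_Q=\{(L_J\pi)_{J\subseteq Q}:\pi\in\cP\}$, and let
\[\tilde\cH_Q=\Big(\cH_Q\oplus\bigoplus_{\hat J=Q}\cV_J\Big)\ominus\cV_Q,\qquad\text{so that}\qquad\cH(Q)=\cV_Q\oplus\bigoplus_{J\subseteq Q}\tilde\cH_J.\]
Let $r_Q$ be the projection of $B_Q$ onto $\cV_Q$. Put $\tilde B_Q=B_Q-r_Q$ and $\tilde b_I=\tilde B_I-\sum_{\hat J=I}\tilde B_J$. The $\tilde B_Q$ satisfy \eqref{e:H3}.

For $Q\subsetneq I$, the component of $\tilde b_I$ in $\tilde\cH_Q$ is the projection of $b_I$ onto that space. Since $\tilde\cH_Q\perp\cV_Q$, \eqref{e:P2} and \eqref{e:P3} bound its squared norm by
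\[\sum_{J\subseteq Q}\|b_{I,J}-L_J\pi_{I,Q}\|^2\lesssim\theta^{2[I:Q]}s_I^2\omega(Q).\]
By Lemma \ref{l:fast}, the operator $\tilde\Pi x=\sum\xi_Q\tilde B_Q$ is bounded. It remains to estimate
\[\Pi x-\tilde\Pi x=\xi_Xr_X+\sum_Fg_F,\qquad g_F=\sum_{\hat Q\in\cC_F}\xi_Qr_Q=(\Pi-\tilde\Pi)x^{\cC_F}.\]
By Step 2, $\sum_F\|g_F\|^2\lesssim\|x\|^2$. Moreover $g_F\in\cH(F)$, and its component in $\cH(F')$ belongs to $\cV_{F'}$ for each stopping child $F'$.

Let $g_{F,k}$ be the part of $g_F$ indexed by the sets $\cC_{F''}$ with $F''$ exactly $k$ stopping generations below $F$. Iterating \eqref{e:decay} gives $\|g_{F,k}\|\le2^{1-k}\|g_F\|$. For fixed $k$ the $g_{F,k}$ are orthogonal. Hence $\|\sum_Fg_F\|\lesssim\|x\|$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
Only the upper bound in \eqref{e:main} remains. Put $\Gamma=\cG+\cA+\fT+\fT^*$ and assume $\Gamma<\infty$. Then $\cN<\infty$, by \eqref{e:AB} and Theorem \ref{t:old}. The kernel is bounded off $X\times X$, so that part of $T$ has norm $\lesssim\cG$. It therefore suffices to prove
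\begin{equation}\label{e:goal}
|\av{Tf,g}_\sigma|\le C\Gamma+\tfrac12\cN
\end{equation}
for unit vectors $f\in L^p(X,\nu)$ and $g\in L^{p'}(X,\sigma)$.

\subsection{Random cubes}
By \cite{HK,AH}, there are $t,\eta\in(0,1)$ and random nested Borel partitions $\cD_k$ of $X$, $k\ge0$, with $\cD_0=\{X\}$ and the following two properties. Each $Q\in\cD_k$ satisfies $B(z_Q,ct^k)\subseteq Q\subseteq B(z_Q,Ct^k)$. The probability that $B(z,\varepsilon t^k)$ is not contained in a cube of $\cD_k$ is $\lesssim\varepsilon^\eta$. For $Q\in\cD_k$ put
\[\ell(Q)=t^k,\qquad s_Q=\nu(Q)/|B(z_Q,\ell(Q)+\delta(z_Q))|.\]
Then $U_{\ell(Q)}1_Q\approx s_Q$ on $Q$.

Take independent copies $\cD$ and $\cD'$. Let $\Delta_I$, $I\in\cD$, be the martingale difference operators for $\nu$, and let $\Delta_W$, $W\in\cD'$, be those for $\sigma$. We use Burkholder's square function inequality, also for $\ell^2$-valued functions, without further comment.

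Let $\gamma>0$ satisfy $\gamma(a+a')\le a/2$. One more restriction on $\gamma$, depending only on $\Omega$ and $p$, appears in Section 5.5. Let $k_0$ be large. Call $W\in\cD'_j$ \emph{good} if, for every $k\le j-k_0$, the ball $B(z_W,t^{k+\gamma(j-k)})$ lies in a cube $Q\in\cD_k$. For these cubes $Q$ we write $W\Subset Q$. Good cubes of $\cD$ are defined symmetrically. A cube is bad with probability $\lesssim t^{\gamma\eta k_0}$.

If $\chi_i(z)$ are random indicators with $\mathbb E\chi_i(z)\le\varepsilon$, then for $1<r<\infty$,
\begin{equation}\label{e:prob}
\mathbb E\sq{\sum\chi_i|h_i|^2}_{L^r}\le\varepsilon^{1/\max\{r,2\}}\sq{\sum|h_i|^2}_{L^r}.
\end{equation}
For $r\le2$ this is Jensen's inequality. For $r>2$, first bound $(\sum\chi_i|h_i|^2)^{r/2-1}$ by $(\sum|h_i|^2)^{r/2-1}$.

Let $f_0$ be the $\nu$-mean of $f$, and let $f_k$ be the sum of $\Delta_If$ over good $I\in\cD_{k-1}$. Then $f_k=\sum_{Q\in\cD_k}\xi_Q1_Q$, where the $\xi_Q$ are the differences of a martingale. Define $g_j$ in the same way. By \eqref{e:prob},
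\begin{equation}\label{e:good}
|\av{Tf,g}_\sigma|\le\mathbb E\lim_{L\to\infty}\Big|\sum_{j,k\le L}\av{Tf_k,g_j}_\sigma\Big|+\tfrac14\cN
\end{equation}
when $k_0$ is large. We fix such a $k_0$, and constants may now depend on it. The estimates below are uniform in $L$, and we consider only the cubes that occur in the finite sum.

\subsection{Comparable generations}
For $Q\in\cD$ there is a family $\mathcal S(Q)$ of tents with $\sum_{S\in\mathcal S(Q)}1_S\lesssim1_Q$ and the following property.
\begin{itemize}
\item[(W)] If $B(z,R)\subseteq Q$ and $R\le\ell(Q)$, then either $\delta(z)\ge cR$, or $B(z,cR)$ lies in some $S\in\mathcal S(Q)$.
\end{itemize}
In the first case we set $S=\emptyset$. In both cases $d^*(z,\cdot)\ge cR$ off $S$.

The family is a Whitney covering. Let $R(\zeta)=\min\{\ell(Q),d(\zeta,X\setminus Q)\}$. Take a maximal set of boundary points with $R(\zeta)>0$ and $d(\zeta,\zeta')\ge c_1\max\{R(\zeta),R(\zeta')\}$. For each of them choose a tent between $B(\zeta,4c_1R(\zeta))$ and $B(\zeta,R(\zeta)/2)$. This is possible when $c_1$ is small.

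Put $H_Q^2=\sum_{S\in\mathcal S(Q)}|1_ST1_S|^2$. By \eqref{e:T},
\begin{equation}\label{e:HQ}
\sq{\sum|c_Q|^2H_Q^2}_{L^p(\sigma)}\lesssim\fT\sq{\sum|c_Q|^21_Q}_{L^p(\nu)}.
\end{equation}
Let $\partial_k$ be the set of $z$ for which $B(z,\varepsilon t^k)$ is not contained in a cube of $\cD_k$. For $Q\in\cD_k$ and $z\in Q\setminus\partial_k$ we claim that
\[|Tf_k(z)|\lesssim_\varepsilon|\xi_Q|H_Q(z)+U_{t^k}f_k(z).\]
The terms $\Delta_If$ with $d(z,I)\ge C't^k$ have mean zero. By Lemma \ref{l:poly}(2) with $N=1$, applied in the second variable, they contribute $\lesssim U_{t^k}f_k(z)$. The rest of $f_k$ is $\xi_Q1_S$, with $S$ given by (W), plus a function supported in $B(z,C''t^k)\setminus S$. On that set $|K(z,\cdot)|\lesssim_\varepsilon|B(z,t^k+\delta(z))|^{-1}$. This proves the claim.

By \eqref{e:HQ}, Corollary \ref{c:U}, and Cauchy-Schwarz,
\[\sum_{|j-k|\le k_0}|\av{Tf_k,1_{X\setminus\partial_k}g_j}_\sigma|\lesssim_\varepsilon\Gamma.\]
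Each $|g_j|$ is bounded by the modulus of the full martingale difference of $g$, which does not depend on $\cD$. So \eqref{e:prob} and the Marcinkiewicz-Zygmund theorem give
\[\mathbb E\sum_{|j-k|\le k_0}|\av{Tf_k,1_{\partial_k}g_j}_\sigma|\lesssim k_0\,\varepsilon^{\eta/\max\{p',2\}}\cN.\]
We fix $\varepsilon$ so that this is at most $\cN/4$.

\subsection{Separated generations}
It remains to bound the terms with $|j-k|>k_0$ by $C\Gamma$. By duality, it suffices to treat $j>k+k_0$. We take $\gamma$ small enough for both $p$ and $p'$.

Let $W\Subset Q$, and let $S$ be given by (W) for the ball in the definition of goodness. If $S\neq\emptyset$, then $W\subseteq S$ because $k_0$ is large. Corollary \ref{c:far} with $N=1$ gives
\begin{equation}\label{e:osc}
\osc_WTh\lesssim\big(\ell(W)/\ell(Q)\big)^{a/2}\inf_WU_{\ell(Q)}h\qquad\text{if $h=0$ on $S$}.
\end{equation}
Apply this to $h=f_k1_{X\setminus Q}$ with $Q\in\cD_k$. The terms $\av{T(f_k1_{X\setminus Q}),\Delta_Wg}_\sigma$ then have total size at most a constant times
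\[\sum_{i>k_0}t^{ia/2}\sum_k\int U_{t^k}f_k\,|g_{k+i}|\,d\sigma\lesssim\Gamma,\]
by Corollary \ref{c:U}. What is left is $\sum_Q\sum_{W\Subset Q}\xi_Q\av{\Delta_WT1_Q,\Delta_Wg}_\sigma$. Define the $\ell^2$-valued functions
\[B_Q=(1_{W\Subset Q}\,\Delta_WT1_Q)_W,\qquad\Psi=\sum_Q\xi_QB_Q.\]
It suffices to show that $\|\Psi\|_{L^p(\sigma)}\lesssim\Gamma$.

Put $\Theta_Q=|B_Q|+s_Q1_Q$. By \eqref{e:osc} with $h=1_{Q\setminus S}$,
\[\Theta_Q^2\lesssim\sum_{S\in\mathcal S(Q)}\sum_W|\Delta_W(1_ST1_S)|^2+(U_{\ell(Q)}1_Q)^2.\]
So \eqref{e:HQ} and Corollary \ref{c:U} give, for all $c_Q\ge0$,
\begin{equation}\label{e:Theta}
\Big\|\sum c_Q\Theta_Q^2\Big\|_{L^{p/2}(\sigma)}\lesssim\Gamma^2\Big\|\sum c_Q1_Q\Big\|_{L^{p/2}(\nu)}.
\end{equation}

\subsection{A change of density}
Let $\tilde f=\sum_{k\le L}f_k$. We may assume $\tilde f\neq0$ and $\Psi\ne0$. The Muckenhoupt classes below refer to $\nu$ and the cubes of $\cD_0,\dots,\cD_L$.

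\begin{lem}\label{l:den}
There are $\tau=\tau(p)\in(1,2)$, a function $u\ge0$, and a weight $v$ with $[v]_{A_\tau}\lesssim1$ such that
\[\int\Theta_Q^2u\,d\sigma\lesssim\Gamma^2\int_Qv\,d\nu,\qquad\|\Psi\|_{L^p(\sigma)}^2\le\int|\Psi|^2u\,d\sigma,\qquad\int|\tilde f|^2v\,d\nu\lesssim1.\]
\end{lem}
\begin{proof}
For $p=2$ take $u=v=1$. Otherwise, let $M_\nu$ be the martingale maximal operator. For $h\in L^r(\nu)$ let $\mathcal Rh=\sum_{i\ge0}M_\nu^i|h|/(2\|M_\nu\|_r)^i$. Then $\mathcal Rh\ge|h|$, $\|\mathcal Rh\|_r\le2\|h\|_r$, and $[\mathcal Rh]_{A_1}\lesssim_r1$.

Let $p>2$. Put $u=(|\Psi|/\|\Psi\|_p)^{p-2}$ and $y_Q=\int\Theta_Q^2u\,d\sigma$. Let $Z=\sum c_Q1_Q$ minimize the $L^{p/2}(\nu)$ norm subject to $c_Q\ge0$ and $\sum c_Qy_Q=1$. By \eqref{e:Theta}, $\|Z\|_{p/2}\gtrsim\Gamma^{-2}$. The function $v_0=(Z/\|Z\|_{p/2})^{p/2-1}$ has norm one in $L^q(\nu)$. Varying $c_Q$ gives $\int_Qv_0\,d\nu\ge y_Q\|Z\|_{p/2}$. Take $v=\mathcal Rv_0$ and $\tau=3/2$.

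Let $p<2$. Put $v=(\mathcal R\tilde f/\|\tilde f\|_p)^{p-2}$ and $\tau=3-p$. Then $[v]_{A_\tau}\lesssim1$, and the third inequality holds. Let $Z=\sum c_Q\Theta_Q^2$ maximize $\int Z^{p/2}d\sigma$ subject to $c_Q\ge0$ and $\sum c_Q\int_Qv\,d\nu=1$. H\"older's inequality and \eqref{e:Theta} give $\|Z\|_{p/2}\lesssim\Gamma^2$. Moving toward a vertex of the simplex gives
\[\int Z^{p/2-1}\Theta_Q^2\,d\sigma\le\int Z^{p/2}d\sigma\int_Qv\,d\nu.\]
Since $\Theta_X>0$, this forces $Z>0$ almost everywhere. Take $u=(Z/\|Z\|_{p/2})^{p/2-1}$. The second inequality is H\"older's.
\end{proof}

\subsection{The hypotheses of the model}
Put $m=\Gamma^2v\nu$ and $\omega=u\sigma$. For any atomic filtration, martingale multipliers are bounded on $L^2(v)$ with norm $\lesssim[v]_{A_2}$ \cite{TTV}. So the square function of a martingale has $L^2(v)$ norm comparable to that of the martingale. Together with the weighted Doob inequality \cite{Le}, this gives \eqref{e:H1}. It also gives $\|x\|\lesssim\Gamma$ for the martingale $x$ of $\tilde f$.

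Lemma \ref{l:den} gives $s_I^2\omega(I)\lesssim m(I)$. For $J\subseteq I$, the $A_\tau$ condition gives
\[\frac{s_J}{s_I}\lesssim t^{-a'[I:J]}\frac{\nu(J)}{\nu(I)}\lesssim t^{-a'[I:J]}\Big(\frac{m(J)}{m(I)}\Big)^{1/\tau}.\]
Thus \eqref{e:H2} holds with $C_0=t^{-2a'}$ and $\epsilon=2/\tau-1$. Choose $\kappa$ as in \eqref{e:kappa}, and then choose $\lambda$, $\theta$, $N$, and $\gamma$ with
\[\lambda=t^{a/4},\qquad\theta=\tfrac12\min\{\sqrt\kappa,\lambda\},\qquad t^{(Na-a')/2}\le\theta,\qquad\lambda^{1/(2\gamma)}\le\theta.\]
None of these choices depends on $k_0$.

Let $\mathcal W(J)$ be the set of $W\Subset J$ with $\ell(W)=t^{k_0}\ell(J)$, and let $\cH_J=\bigoplus_{W\in\mathcal W(J)}L^2(W,\omega)$. Then $B_Q\in\cH(Q)$, and \eqref{e:H3} holds by Lemma \ref{l:den}. With $b_I=B_I-\sum_{\hat J=I}B_J$ we have $\Psi=\Pi x$.

Let $\cP$ be the space of polynomials of degree at most $k(N)$ modulo constants. By John's theorem, there are Hilbert norms with $|\pi|_Q\approx\osc_Q\pi$. Put $L_J\pi=(\Delta_W\pi)_{W\in\mathcal W(J)}$. Then \eqref{e:P1} follows from Lemma \ref{l:poly}(1).

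Fix $I$ and a child $I'$, and put $\phi=T1_{I\setminus I'}$. For $J\subseteq I'$ we have $b_{I,J}=(\Delta_W\phi)_{W\in\mathcal W(J)}$. Call $Q\subseteq I'$ \emph{inner} if
\[d(Q,X\setminus I')\ge C_2\,t^{[I:Q]/2}\ell(I),\]
with $C_2$ a large constant. Subcubes of inner cubes are inner. For inner $Q$, Corollary \ref{c:far} provides $\pi_{I,Q}\in\cP$ with
\begin{equation}\label{e:inner}
\osc_Q(\phi-\pi_{I,Q})\lesssim\theta^{[I:Q]}s_I.
\end{equation}
For all other $Q$, including $Q=I$, put $\pi_{I,Q}=0$.

Let $J\subseteq I'$, let $W\in\mathcal W(J)$, and put $k=[I:J]$. Since $W$ is good,
\begin{equation}\label{e:deep}
d(z_W,X\setminus I')\gtrsim t^{\gamma k}\ell(I).
\end{equation}
As $\gamma<1/2$, the cube $J$ is inner unless $k\lesssim1$. So \eqref{e:P2} follows from \eqref{e:inner} if $J$ is inner, and from \eqref{e:osc} if it is not.

We turn to \eqref{e:P3}. If $Q$ is inner, telescope along the cubes from $Q$ to $J$. By \eqref{e:inner} and \eqref{e:P1},
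\[|\pi_{I,J}-\pi_{I,Q}|_J\lesssim\sum_{i=0}^{[Q:J]}\theta^{[I:Q]+i}\lambda^{[Q:J]-i}s_I\lesssim\theta^{[I:Q]}\lambda^{[Q:J]}s_I.\]
If $Q$ is not inner, then $\pi_{I,Q}=0$, and we may assume that $J$ is inner. From \eqref{e:deep} we get $[I:Q]\le2\gamma k+O(1)$, so $\lambda^k\lesssim\theta^{[I:Q]}$. Corollary \ref{c:far} gives $\osc_J\phi\lesssim t^{ka/2}s_I=\lambda^{2k}s_I$. Here we use \eqref{e:deep} for large $k$, and the fact that $J$ is inner for bounded $k$. Hence
\[|\pi_{I,J}|_J\lesssim(\lambda^{2k}+\theta^k)s_I\lesssim\theta^{[I:Q]}\lambda^{[Q:J]}s_I.\]

Proposition \ref{p:model} and Lemma \ref{l:den} now give $\|\Psi\|_{L^p(\sigma)}\le\|\Pi x\|\lesssim\|x\|\lesssim\Gamma$. This proves \eqref{e:goal} and the theorem. \qed

\section{Proof of Theorem \ref{t:low}}
\subsection{Arbitrary simple domains}
In this subsection we count $\Omega$ as a tent of radius $1$.

\begin{lem}\label{l:nv}
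There are sets $Z_S\subseteq S$ of bounded overlap with $|Z_S|\approx|S|$, and partitions of each $Z_S$ into boundedly many sets $Z_{S,i}$, such that
\[\sum_i|P1_{E\cap Z_{S,i}}|\gtrsim1\ \text{ on }S\qquad\text{whenever $E\subseteq Z_S$ and $|E|\ge|Z_S|/2$}.\]
\end{lem}
\begin{proof}
We first show that if $\delta(z)\lesssim r$ and $r$ is small, then there is $w$ with
\begin{equation}\label{e:nv}
d(z,w)\lesssim r,\qquad\delta(w)\gtrsim r,\qquad|K(z,w)|\gtrsim|B(z,r)|^{-1}.
\end{equation}
Let $e$ be the outer unit normal at the boundary point nearest to $z$, and let $\partial_e=\sum e_j\partial/\partial w_j$. Put $h=r^{1/\beta}$ and
\[F(w)=K(w-he,z-he)/K(z-he,z-he).\]
In a Euclidean ball of fixed radius about $z$, we have $|\partial_e\rho|\approx1$, and $F$ is holomorphic near $\overline\Omega$. Also $F(z)=1$. With $R(w)=r+d(z,w)$, (F3) gives
\[|F|\lesssim(r/R)^a,\qquad|\nabla F|\lesssim R^{-1/\beta}(r/R)^a.\]

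Let $\chi$ be a cutoff function of fixed size, supported in that ball and equal to $1$ near $z$. Let $N_1$ be the $\bar\partial$-Neumann operator. Kohn's formula gives $\chi F-P(\chi F)=\bar\partial^*N_1(F\bar\partial\chi)$. On a domain of finite type, $|\bar\partial^*N_1\alpha(z)|\lesssim\|\alpha\|_{L^2}$ whenever $\alpha$ vanishes on a ball of fixed radius about $z$ \cite{KN,Ca2}. Since $\|F\bar\partial\chi\|_{L^2}\lesssim r^a$, we get $|P(\chi F)(z)|\ge1/2$ for small $r$.

We now integrate by parts as in \cite{BL}. Since $\partial_eK(z,\cdot)=0$, we have $P(\chi F)=-P\big(\rho\,\partial_e(\chi F/\partial_e\rho)\big)$. Therefore
\[1\lesssim\int_X|K(z,w)|\,\frac{\delta(w)}{R(w)}\Big(\frac r{R(w)}\Big)^adV(w).\]
For $j\in\mathbb Z$, the region $d^*(z,w)\approx2^jr$ contributes $\lesssim\min\{2^j,2^{-ja}\}$. Its part with $\delta(w)<\varepsilon r$ also contributes $\lesssim\varepsilon$. So for a small fixed $\varepsilon$, the set where $d(z,w)\le r/\varepsilon$ and $\delta(w)\ge\varepsilon r$ contributes $\gtrsim1$. This proves \eqref{e:nv}.

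Let $S$ be a tent of small radius $r$, and work in a chart of height $Cr^{1/\beta}$ at its center, with $C$ large. Let $Z_S\subseteq S$ be a Euclidean ball in this chart whose radius and distance to the boundary are $\approx1$. Since $\delta\approx r$ on $Z_S$, these sets have bounded overlap.

Fix $z\in S$. By (F2), the point $w$ in \eqref{e:nv} is joined to $Z_S$ by a chain of boundedly many balls at distance $\gtrsim1$ from the boundary. The holomorphic function $|S|K(\cdot,z)$ is uniformly bounded near this chain. The three balls inequality gives $\sup_{Z_S}|S||K(\cdot,z)|\gtrsim1$. The same holds, in the usual coordinates, for tents of radius $\gtrsim1$. For these, use \eqref{e:nv} with a fixed $r$ if $z$ is near the boundary, and $K(z,z)\ge1/|\Omega|$ otherwise.

By Montel's theorem, these functions lie in a compact family of nonzero holomorphic functions. Their zero sets are null, so $\int_E|K(z,w)|\,dV(w)\ge c$ uniformly in $z$ and $E$. Finally, by Cauchy's estimates, we can cut $Z_S$ into boundedly many pieces on which every $|S|K(\cdot,z)$ oscillates by at most $c/4$.
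\end{proof}

Let $\mu_S$ be a median of $\sigma$ on $Z_S$. Apply the lemma to $E=Z_S\cap\{\sigma\le\mu_S\}$. The Marcinkiewicz-Zygmund theorem and the bounded overlap give, for $c_S\ge0$,
\begin{equation}\label{e:med}
\sq{\sum c_S^21_S}_{L^p(\sigma)}\lesssim\cN\Big(\sum c_S^p\mu_S|S|\Big)^{1/p}.
\end{equation}
The choice $E=Z_S\cap\{\sigma\ge\mu_S\}$ gives the same estimate with $p'$, $\nu$, and $\mu_S^{1-p'}$. The adjoint of that estimate is
\[\Big(\sum\av{|f_S|\nu}_S^p\,\mu_S|S|\Big)^{1/p}\lesssim\cN\sq{\sum|f_S|^2}_{L^p(\nu)}.\]
Combining it with \eqref{e:med} proves \eqref{e:R} with constant $C\cN^2$, with $S=\Omega$ allowed. Hence $\cG+\cA\lesssim\cN^2$.

\subsection{Kernels bounded from below}
For $z\in X$ put
\[G_jf(z)=\int_{2^{-j-1}<d^*(z,w)\le2^{-j}}\frac{|f(w)|}{V(z,w)}\,d\nu(w).\]
Suppose that $|K|\gtrsim1/V$ on the set of pairs in this integral. Partition $X$ into cubes of size $\approx\varepsilon2^{-j}$, with $\varepsilon$ small and fixed. If a product $E\times F$ of two cubes contains such a pair $(z_0,w_0)$, then Lemma \ref{l:poly}(2) gives $|K-K(z_0,w_0)|\le|K(z_0,w_0)|/2$ on $E\times F$. Each $E$ has boundedly many such $F$. Thus
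\[(G_jf)^2\lesssim\sum_F|T(1_F|f|)|^2.\]
By the Marcinkiewicz-Zygmund theorem, the operators $G_j$ satisfy the inequality of Corollary \ref{c:U} with constant $C\cN$. If $S$ has radius $\approx2^{-k}$, Lemma \ref{l:poly}(1) gives
\[\av{|f|\nu}_S1_S\lesssim\sum_{i\ge-C}2^{-ia}G_{k+i}f.\]
So $\cA\lesssim\cN$, provided the lower bound for $|K|$ holds at all the scales that occur here.

On a strictly pseudoconvex domain, the expansion of \cite{Fe,BS} gives $|K|\approx1/V$ near the boundary diagonal. This proves (2).

Now assume (c). The same argument bounds the operator with kernel $1_{X\times X}$ by $C\cN$. Off $X\times X$, the kernel $K$ is uniformly continuous and bounded away from zero, so finitely many products $E\times F$ suffice there. The operator $L^p(\nu)\to L^p(\sigma)$ with kernel $1$ has norm $|\Omega|\cG$. Thus $\cG\lesssim\cN$, and (a) holds. Also (a) implies (b), by \eqref{e:AB}.

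\subsection{Weights concentrated at two points}
Fix $z\ne w$ in $\Omega$, and a set $S$, either a tent or $\Omega$, that contains neighborhoods of both and has $|S|\lesssim V(z,w)$. Let $E,F\subseteq S$ be small disjoint balls about $z$ and $w$, and let $\Lambda$ be large. Define the weight by $\sigma=\Lambda^p/|E|$ on $E$, $\nu=\Lambda^{p'}/|F|$ on $F$, and $\sigma=1$ elsewhere.

Split $T$ into nine blocks according to these three sets. The block that avoids $E$ and $F$ is bounded because $P$ is bounded on $L^p(\Omega)$. The other blocks have bounded kernels. H\"older's inequality gives
\[\cN\le\Lambda^2\sup_{E\times F}|K|+C_{z,w}\Lambda,\qquad\text{while}\qquad\av\sigma_S^{1/p}\av\nu_S^{1/p'}\ge\Lambda^2/|S|.\]
If (b) holds, let the balls shrink and $\Lambda\to\infty$. We obtain $|K(z,w)|\gtrsim1/V(z,w)$. The diagonal is covered by (F3), so (c) holds.

If $K(z,w)=0$, choose the balls so small that $\sup_{E\times F}|K|\le1/\Lambda$. Then $\cN\lesssim\Lambda$ and $\cG\gtrsim\Lambda^2$. So the exponent in (1) is optimal. \qed

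\section{An application to the positive Bergman operator}
By \eqref{e:AB}, the next result also improves the bound for $P^+$ in Theorem \ref{t:old}. The idea of passing to $L^2$ is the one used by Nieraeth \cite{Ni} for sparse operators on Banach function spaces.

\begin{thm}\label{t:pos}
On a simple domain, $\|P^+\|_{L^p(\Omega,\sigma)}\lesssim\cG+\cA^2$. On a strictly pseudoconvex domain, $\|P^+\|_{L^p(\Omega,\sigma)}\lesssim\|P\|_{L^p(\Omega,\sigma)}^2$.
\end{thm}
\begin{proof}
Let $\mathsf Sf=\sum_S\av{|f|}_S1_S$. It is shown in \cite[Theorem 4.6 and Section 5]{HWW} that $|P^+f|\lesssim\av{|f|}_\Omega+\mathsf Sf$, and that $\|\mathsf S\|_{L^2(v)}\lesssim\sup_S\av v_S\av{v^{-1}}_S$. The first term has norm $\cG$. This settles $p=2$, and by duality we may take $p>2$.

Since $(\sigma\nu)^{-q}\sigma=\nu$, \eqref{e:M} says that $u\mapsto\mathcal Mu/(\sigma\nu)$ has norm $\lesssim\cA^2$ on $L^q(\sigma)$. Let $u\ge0$ be a unit vector of $L^q(\sigma)$. Iterating this operator as in Lemma \ref{l:den} gives a positive $\tilde u\ge u$ with $\|\tilde u\|_{L^q(\sigma)}\lesssim1$ and $\mathcal M\tilde u\lesssim\cA^2\sigma\nu\tilde u$.

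Put $v=\tilde u\sigma$. On each tent $S$ we have $\av v_S\,v^{-1}\lesssim\cA^2\nu/\av\nu_S$. Averaging gives $\av v_S\av{v^{-1}}_S\lesssim\cA^2$. Hence
\[\int(\mathsf Sf)^2u\,d\sigma\lesssim\cA^4\int|f|^2\tilde u\,d\sigma\lesssim\cA^4\|f\|_{L^p(\sigma)}^2.\]
Taking the supremum over $u$ proves the first claim. The second follows from Theorem \ref{t:low}(1) and (2).
\end{proof}

\section{A sharp example}
Let $\Omega$ be the unit ball, $p\ge2$, and $\sigma=(1-|z|^2)^{\varepsilon-1}$ with $\varepsilon$ small. The case $p<2$ follows by duality. Radial weights on the disc are studied in \cite{RW}. We claim that
\begin{equation}\label{e:ex}
\cN\approx\cG+\cA+\fT+\fT^*\approx\cA\approx\varepsilon^{-1/2},\qquad\|P^+\|_{L^p(\Omega,\sigma)}\approx[\sigma]_p\approx\varepsilon^{-1}.
\end{equation}
So Theorem \ref{t:main} gains a square root over Theorem \ref{t:old} for every $p$. Both exponents $2$ in Theorem \ref{t:pos} are also optimal.

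Direct integration gives $\cB\approx\cG^p\approx\varepsilon^{-1}$. Since $P^+1\approx\log(e/(1-|z|^2))$, testing on the constant function gives $\|P^+\|\gtrsim\varepsilon^{-1}$. Theorems \ref{t:pos} and \ref{t:low} then give $\cN\gtrsim\cA\gtrsim\varepsilon^{-1/2}$.

For the upper bound let $F=Pf$. The kernel $(1-|z|^2)|1-\av{z,w}|^{-n-2}$ defines a bounded operator on $L^p((1-|z|^2)^\alpha dV)$ for $\alpha=-1$ and $\alpha=0$ \cite[Theorem 2.10]{Zh}. By interpolation, $\|(1-|z|^2)\nabla F\|_{L^p(\sigma)}\lesssim\|f\|_{L^p(\sigma)}$ uniformly in $\varepsilon$.

Let $M_p(r,\cdot)$ denote the $L^p$ mean on the sphere of radius $r$. The Littlewood-Paley inequality on complex lines through $0$ and Minkowski's inequality give
\[M_p(r,F)^2\lesssim|F(0)|^2+\int_0^r(1-s)M_p(s,\nabla F)^2\,ds.\]
Hardy's inequality in $L^{p/2}((1-r)^{\varepsilon-1}dr)$ has constant $p/(2\varepsilon)$. Therefore
\[\|F\|_{L^p(\sigma)}\lesssim\varepsilon^{-1/p}|F(0)|+\varepsilon^{-1/2}\|(1-|z|^2)\nabla F\|_{L^p(\sigma)}\lesssim\varepsilon^{-1/2}\|f\|_{L^p(\sigma)}.\]
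This proves \eqref{e:ex}.

\section{Directions for generalization}
\paragraph{1} When $|K|$ is not comparable to $1/V$, we have not found the exact order of $\cN$ for every weight. Section 6.3 shows that a formula would have to take account of where $K$ is small.
\vskip5pt
\paragraph{2} The constant $\cA$ is a supremum over single tents, but for $p\ne2$ condition \eqref{e:T} involves sequences of tents. We do not know whether testing one tent at a time, together with $\cG$ and $\cA$, is enough.
\vskip5pt
\paragraph{3} Theorem \ref{t:old} records the dependence on $p$, and our estimates do not. The optimal dependence on $p$ in \eqref{e:main} remains to be determined.

\end{document}
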